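\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Volkov's Pentagon from the Addition\\ of Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volkov's pentagon for the modular quantum dilogarithm is proved for all
$\tau>0$ by diagonalizing one sum of three positive quadratic forms in two
ways. The exact value of the fifth power of the evolution operator follows.
No integral containing the quantum dilogarithm has to be evaluated.
\end{abstract}

\tableofcontents

\section{Motivation}

For variables with $UV=q^{2}VU$, the $q$-exponential
$e(x)=\prod_{n\geq0}(1+q^{2n+1}x)$ satisfies the pentagon relation
\begin{equation*}
  e(V)\,e(U)=e(U)\,e(q^{-1}UV)\,e(V),
\end{equation*}
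which emerged from the work of Sch\"utzenberger \cite{Sch}, Faddeev and
Volkov \cite{FV}, and Faddeev and Kashaev \cite{FK}. Volkov \cite{V1} found a
version whose arguments imitate those of the classical five-term relation.
It is built from the solution
\begin{equation}
\label{X}
\begin{gathered}
  X_{1}=U,\qquad X_{2}=V,\qquad X_{3}=U^{-1}+qU^{-1}V,\\
  X_{4}=U^{-1}+V^{-1}+q^{-1}U^{-1}V^{-1},\qquad X_{5}=V^{-1}+qUV^{-1}
\end{gathered}
\end{equation}
of the quantum $Y$-system $X_{i}X_{i+2}=1+qX_{i+1}$.

Faddeev \cite{F} carried this version from formal series to $L_{2}(\Rr)$.
There $q=e^{i\pi\tau}$ with $\tau>0$, the $X_{i}$ are positive operators,
and the place of $e(x)$ is taken by the modular quantum dilogarithm
$\Theta(x)$ of \cite{F95}. His theorem is the identity of unitary operators
\begin{equation}
\label{main}
  \Theta(X_{1})\Theta(X_{2})
  =\Theta(X_{5}^{-1})\Theta(X_{4}^{-1})\Theta(X_{3}^{-1}),
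\end{equation}
together with its equivalent form
\begin{equation}
\label{five}
  S^{5}=e^{i\alpha}I,\qquad
  \alpha=\frac{\pi}{4}\Bigl(\tau+\frac{1}{\tau}+1\Bigr).
\end{equation}
Here $S=\Theta(U)F$ is the evolution operator and $F$ is the Fourier
transform.

The proof in \cite{F} computes the kernel of $S^{5}$ by four integrations and
extracts a $\delta$-function from the result. It takes as known the Fourier
transform of the quantum dilogarithm and the integral analog of Ramanujan's
summation formula. The latter also underlies the proofs of the pentagon
relation in \cite{FKV} and \cite{V2}, and the recent extension to lens spaces
\cite{CGS} follows the same route. Woronowicz \cite{W} works within a general
theory of selfadjoint extensions of sums of $q$-commuting operators.
Goncharov \cite{G}, repairing an argument of Chekhov and Fock \cite{CF},
shows that $S^{5}$ commutes with a large algebra of difference operators.
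This needs a special Schwartz space, a density theorem for it, both dual
functional equations and a passage from irrational to rational $\tau$, and it
leaves $\alpha$ undetermined.

The proof given here is as follows. The operator $X_{4}$ is obtained from its
last term by two conjugations, one adding $U^{-1}$ and the other adding
$V^{-1}$. The order of addition does not matter, so the group commutator of
the two conjugating operators commutes with that term. It is therefore
invariant under a group of translations, and can be read off at infinity.
All the sums are taken as sums of quadratic forms. This makes each step an
equality of selfadjoint operators, for all $\tau>0$ at once.

Several ingredients are known. The conjugation rule (\ref{rule}) below goes
back, in a restricted range of $\tau$, to Woronowicz \cite{W}, and it is
stated for form sums by De Commer, Schrader, Shapiro and Voigt \cite{DSSV}.
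I include a direct proof, which consists of one pointwise estimate.
Kashaev and Mari\~no \cite{KM} produce three-term operators by double
conjugation. The plan of establishing a commutation first and identifying the
operator afterwards by a degeneration appears, at the formal level, in
Volkov's derivation of Sch\"utzenberger's formula \cite[Section 7]{V2}.
The contribution of this note is to make a short and complete proof out of
these ideas. Apart from the spectral theorem and elementary Fourier and
complex analysis, it uses two textbook results, the representation theorem
for closed forms and the Paley--Wiener theorem for a strip. Both are stated
in Section 3.

\section{The quantum dilogarithm in a strip}

Put $b=\sqrt{\tau}$, fix $0<\epsilon<\pi\min(b,b^{-1})$, and define
\begin{equation}
\label{def}
  \gamma(z)=e^{\ell(z)},\qquad
  \ell(z)=\frac14\int_{\Rr+i\epsilon}
  \frac{e^{2itz}}{\sinh(bt)\sinh(t/b)}\,\frac{dt}{t}.
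\end{equation}
The integral converges for $|\IM z|<(b+b^{-1})/2$, so in this strip $\gamma$
is holomorphic and has no zeros. It is the function of \cite{F} with
$\omega=i/(2b)$ and $\omega'=ib/2$. The function $\Theta$ is defined on the
positive half-line by
\begin{equation*}
  \Theta(e^{-2\pi bx})=\gamma(x),\qquad x\in\Rr .
\end{equation*}
Write $g(z)=e^{i\pi z^{2}}$. We need five properties. The first four are
standard, and their proofs are recalled for completeness.

\medskip
1. \emph{Asymptotics.} Taking absolute values under the integral sign gives
\begin{equation}
\label{decay}
  |\ell(z)|\leq \mathrm{const}\cdot e^{-2\epsilon\RE z},
  \qquad |\IM z|\leq b/2 .
\end{equation}
In particular, $\gamma(x)\to1$ as $x\to+\infty$.

\medskip
2. \emph{Unitarity.} The substitution $t\mapsto-\bar t$ gives
$\overline{\ell(z)}=-\ell(\bar z)$. Thus
$\overline{\gamma(z)}=1/\gamma(\bar z)$, and $|\gamma|=1$ on $\Rr$.

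\medskip
3. \emph{Inversion.} By the substitution $t\mapsto-t$, the sum
$\ell(z)+\ell(-z)$ is the difference of the integrals (\ref{def}) along
$\Rr+i\epsilon$ and $\Rr-i\epsilon$. The only pole between these lines is
$t=0$, where the integrand has residue $-2z^{2}-(b^{2}+b^{-2})/6$.
Multiplying by $-2\pi i/4$ we get
\begin{equation}
\label{inv}
  \gamma(z)\gamma(-z)=e^{i\beta}g(z),\qquad
  \beta=\frac{\pi}{12}\Bigl(\tau+\frac1\tau\Bigr).
\end{equation}

\medskip
4. \emph{The functional equation.} For $x>0$, summing the residues at
$t=i\pi bn$, $n\geq1$, we find
\begin{equation*}
  \ell\Bigl(x+\frac{ib}{2}\Bigr)-\ell\Bigl(x-\frac{ib}{2}\Bigr)
  =-\frac12\int_{\Rr+i\epsilon}\frac{e^{2itx}\,dt}{t\sinh(t/b)}
  =\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\,e^{-2\pi bnx}.
\end{equation*}
By analyticity, for all real $x$,
\begin{equation}
\label{fe}
  \frac{\gamma(x+ib/2)}{\gamma(x-ib/2)}=1+e^{-2\pi bx}.
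\end{equation}

\medskip
5. \emph{The modulus.} There is a constant $c>0$ such that
\begin{align}
\label{comp}
  c^{-1}\bigl(1+|g|^{2}\bigr)\leq|\gamma|^{2}&\leq c\bigl(1+|g|^{2}\bigr)
  &&\text{for } 0\leq\IM z\leq b/2,\\
\label{edge}
  |\gamma|^{2}&=1+|g|^{2} &&\text{for } \IM z=b/2 .
\end{align}
Indeed, $|g(x+iy)|=e^{-2\pi xy}$. In the right half of the strip $|g|\leq1$,
and $\ell(z)$ is bounded by (\ref{decay}). In the left half $|g|\geq1$, and
$|\gamma(z)|=|g(z)|\,|e^{-\ell(-z)}|$ with $\ell(-z)$ bounded. This proves
(\ref{comp}). Formula (\ref{edge}) is (\ref{fe}) combined with property~2.

\section{The operators of the $Y$-system}

In $L_{2}(\Rr)$ let
\begin{equation*}
  Qf(x)=xf(x),\qquad Pf(x)=\frac{f'(x)}{2\pi i},\qquad
  Ff(x)=\int e^{-2\pi ixy}f(y)\,dy,
\end{equation*}
so that $2\pi i[P,Q]=1$. An integer combination $L=mQ+nP$ will mean the
selfadjoint generator of the unitary group
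\begin{equation}
\label{weyl}
  e^{2\pi isL}f(x)=e^{i\pi mns^{2}+2\pi imsx}f(x+ns).
\end{equation}
Conjugation by $F$, $g(Q)$ or $g(P)$ acts linearly on these combinations,
with
\begin{equation}
\label{lin}
\begin{gathered}
  F^{-1}QF=P,\qquad F^{-1}PF=-Q,\\
  g(Q)^{-1}Pg(Q)=P+Q=g(P)Qg(P)^{-1}.
\end{gathered}
\end{equation}
Set
\begin{equation*}
  E(L)=e^{-2\pi bL},\qquad U=E(Q),\qquad V=E(P),\qquad Z=E(-P-Q).
\end{equation*}
These are positive selfadjoint operators, and $\Theta(E(L))=\gamma(L)$ is
unitary. Let $\DD$ be the space of entire functions with Gaussian decay in
every horizontal strip. On $\DD$, formula (\ref{weyl}) continues to $s=ib$
and gives $E(mQ+nP)=q^{-mn}U^{m}V^{n}$.

For a positive selfadjoint operator $X$ write $X[f]=\|X^{1/2}f\|^{2}$, with
the value $+\infty$ outside the domain of $X^{1/2}$. The representation
theorem for closed forms \cite[Chapter VI, \S\S1--2]{Kato} says that this
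form determines $X$, and that a finite sum of such forms, if it is finite on
a dense set, is again the form of a positive selfadjoint operator. This
operator is the \emph{form sum}, denoted by $\dotplus$, and it extends the
ordinary sum. Since $\dotplus$ is just addition of functions with values in
$[0,+\infty]$, it is commutative and associative, and it is preserved by
unitary and antiunitary conjugations.

We read the sums (\ref{X}) in this sense:
\begin{equation}
\label{XX}
\begin{gathered}
  X_{1}=U,\qquad X_{2}=V,\qquad X_{3}=U^{-1}\dotplus E(P-Q),\\
  X_{4}=U^{-1}\dotplus V^{-1}\dotplus Z,\qquad
  X_{5}=V^{-1}\dotplus E(Q-P).
\end{gathered}
\end{equation}
These operators have zero kernel and act on $\DD$ by (\ref{X}). At the end of
the section we check that they are exactly the operators used in \cite{F}.

The analytic part of the proof is the following \emph{conjugation rule}.
If $L$ and $M$ are integer combinations of $P$ and $Q$ with
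$2\pi i[L,M]=\sigma=\pm1$, then
\begin{equation}
\label{rule}
  \gamma(M)^{-\sigma}E(L)\,\gamma(M)^{\sigma}=E(L)\dotplus E(L+M).
\end{equation}

To prove it, note that $F$ and $g(Q)$ act in (\ref{lin}) by generators of
$SL(2,\mathbb{Z})$, so the pair $(L,M)$ is unitarily equivalent to
$(\sigma P,Q)$. Complex conjugation fixes $Q$, reverses $P$ and inverts
$\gamma(Q)$, and so interchanges the two signs. Thus we may take $L=P$ and
$M=Q$. Since $E(P+Q)=g(Q)^{-1}Vg(Q)$, the rule then says that
\begin{equation}
\label{pyth}
  V[\gamma f]=V[f]+V[gf]\qquad\text{for all } f\in L_{2}(\Rr).
\end{equation}

Call $h$ a continuation of $f$ if $h$ is holomorphic for $0<\IM z<b/2$ and
$h(\cdot+iy)\to f$ locally in $L_{2}$ as $y\downarrow0$. By the reflection
principle, $f$ has at most one continuation. The Paley--Wiener theorem for a
strip \cite[Chapter I]{PW} states that
$V[f]=\int e^{-2\pi bk}|Ff(k)|^{2}dk$ is finite if and only if $f$ has a
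continuation with
\begin{equation}
\label{hardy}
  \sup_{0<y<b/2}\int|h(x+iy)|^{2}dx<\infty .
\end{equation}
In that case $h$ has an $L_{2}$ boundary value on the upper edge, and
\begin{equation*}
  V[f]=\int|h(x+ib/2)|^{2}dx .
\end{equation*}

Now $\gamma$ and $g$ are holomorphic and without zeros near the closed strip.
Hence either none of $f$, $gf$, $\gamma f$ has a continuation, and both sides
of (\ref{pyth}) are infinite, or they have continuations $h$, $gh$,
$\gamma h$. By (\ref{comp}), the function $\gamma h$ satisfies (\ref{hardy})
if and only if both $h$ and $gh$ do. So the two sides of (\ref{pyth}) are
finite for the same $f$. When finite they are equal, because on the upper
edge $|\gamma h|^{2}=|h|^{2}+|gh|^{2}$ by (\ref{edge}). This proves the rule.

Put
\begin{equation*}
  A=\gamma(Q)=\Theta(X_{1}),\qquad B=\gamma(P)=\Theta(X_{2}).
\end{equation*}
The rule with $M=P$, $\sigma=1$, and with $M=Q$, $\sigma=-1$, gives
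\begin{align}
\label{c35}
  B^{-1}U^{-1}B&=X_{3}, & AV^{-1}A^{-1}&=X_{5},\\
\label{cZ}
  B^{-1}ZB&=Z\dotplus U^{-1}, & AZA^{-1}&=Z\dotplus V^{-1}.
\end{align}

It remains to compare (\ref{XX}) with \cite{F}, where the functions of
$X_{i}$ are computed from $X_{1}=U$ and the evolution
\begin{equation}
\label{evol}
  X_{i+1}=S^{-1}X_{i}S,\qquad S=AF .
\end{equation}
By (\ref{rule}), the operators $A^{-1}X_{i}A$ for $i=1,\dots,5$ are
\begin{gather*}
  E(Q),\qquad E(P)\dotplus E(P+Q),\qquad
  E(-Q)\dotplus E(P-Q)\dotplus E(P),\\
  E(-Q)\dotplus E(-P-Q),\qquad E(-P).
\end{gather*}
Conjugation by $F$ substitutes $Q\mapsto P$, $P\mapsto-Q$ and turns this list
into $X_{2},X_{3},X_{4},X_{5},X_{1}$. Thus our operators satisfy
(\ref{evol}), domains included.

\section{Derivation of the pentagon}

The operator $A$ commutes with $U$, and $B$ commutes with $V$. Applying the
two conjugations (\ref{cZ}) in either order, we therefore get
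\begin{equation}
\label{two}
  AB^{-1}\,Z\,BA^{-1}=X_{4}=B^{-1}A\,Z\,A^{-1}B .
\end{equation}
Hence the unitary operator
\begin{equation*}
  C=A^{-1}BAB^{-1}
\end{equation*}
satisfies $CZC^{-1}=Z$, and so it commutes with the group
$Z^{is/b}=e^{2\pi is(P+Q)}$, $s\in\Rr$. Conjugation by this group sends $Q$
to $Q+s$ and $P$ to $P-s$.

By the inversion formula, $B=e^{i\beta}\gamma(-P)^{-1}g(P)$. In view of
(\ref{lin}) this gives
\begin{equation*}
  C=\gamma(Q)^{-1}\gamma(-P)^{-1}\,\gamma(P+Q)\,\gamma(-P),
\end{equation*}
and the invariance of $C$ means that for every real $s$
\begin{equation*}
  C=\gamma(Q+s)^{-1}\gamma(s-P)^{-1}\,\gamma(P+Q)\,\gamma(s-P).
\end{equation*}
Let $s\to+\infty$. The three factors containing $s$ are unitary, and they
tend strongly to $I$ by (\ref{decay}) and dominated convergence. Therefore
\begin{equation}
\label{pent}
  C=\gamma(P+Q),\qquad\text{that is,}\qquad
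  \gamma(P)\gamma(Q)=\gamma(Q)\gamma(P+Q)\gamma(P).
\end{equation}

Volkov's formula is now immediate. By (\ref{c35}), the first equality in
(\ref{two}), and $\Theta(Z^{-1})=\gamma(P+Q)$,
\begin{align*}
  \Theta(X_{5}^{-1})\Theta(X_{4}^{-1})\Theta(X_{3}^{-1})
  &=ABA^{-1}\cdot AB^{-1}\gamma(P+Q)BA^{-1}\cdot B^{-1}AB\\
  &=A\,\gamma(P+Q)\,C^{-1}B=AB .
\end{align*}
This proves (\ref{main}) for every $\tau>0$.

To obtain (\ref{five}), move the five Fourier transforms in $S^{5}$ to the
right and use $F^{4}=I$. Then apply (\ref{pent}) once and the inversion
formula three times:
\begin{align*}
  S^{5}&=\gamma(Q)\gamma(-P)\gamma(-Q)\,\gamma(P)\gamma(Q)\,F\\
  &=e^{i\beta}\,\gamma(Q)\gamma(-P)\,g(Q)\gamma(P+Q)\,\gamma(P)\,F\\
  &=e^{2i\beta}\,\gamma(Q)\,g(P)g(Q)\gamma(P)\,F\\
  &=e^{3i\beta}\,g(Q)g(P)g(Q)\,F .
\end{align*}
The last two steps use the consequences
\begin{equation*}
  g(Q)\gamma(P+Q)=\gamma(P)g(Q),\qquad
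  g(P)g(Q)\gamma(P)=\gamma(-Q)g(P)g(Q)
\end{equation*}
of (\ref{lin}). By Fresnel's integral, $g(P)$ has the kernel
$e^{i\pi/4}e^{-i\pi(x-y)^{2}}$, so that $g(Q)g(P)g(Q)=e^{i\pi/4}F^{-1}$.
Thus (\ref{five}) holds with $\alpha=3\beta+\pi/4$, which is the stated
value. Both computations can be read backwards, so each of (\ref{main}) and
(\ref{five}) is equivalent to (\ref{pent}).

\section{Conclusion}

The derivation never asks whether an operator is essentially selfadjoint on
a space of test functions. Whenever an expression (\ref{X}) is essentially
selfadjoint on $\DD$, its closure is the corresponding operator (\ref{XX}).
In \cite{F} this property is asserted for all $\tau>0$, but for $\tau>1$ it
fails. Indeed, (\ref{fe}) continues $\gamma$ holomorphically to the upper
half-plane, with a zero at $z_{0}=i(b+b^{-1})/2$. For $f\in\DD$ the function
$Ff$ is entire, so $Sf$ vanishes at $z_{0}$. If $b>1$, this point lies in the
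strip $0<\IM z<b$, where evaluation is a nonzero functional, continuous in
the graph norm of $V$. Hence $S\DD$ is not a core for $V$, and $\DD$ is not a
core for $X_{3}=S^{-1}VS$. Faddeev's theorem is not affected: the evolution
(\ref{evol}) selects the selfadjoint extensions, and we have seen that these
are the form sums.

Finally, the identities that involve only bounded operators extend to complex
$\tau$. For $\RE b>0$, take $0<\epsilon<\pi\min(\RE b,\RE b^{-1})$ in
(\ref{def}). The estimate (\ref{decay}) on the real axis and the inversion
formula show that $\gamma^{\pm1}$ are bounded on $\Rr$, locally uniformly in
$b$. The operators $\gamma(L)^{\pm1}$ are then bounded and holomorphic in
$b$. By analytic continuation, (\ref{pent}) and (\ref{five}) hold for all
$\tau\in\mathbb{C}\setminus(-\infty,0]$.

\begin{thebibliography}{99}

\bibitem{Sch} M.~P.~Sch\"utzenberger, Une interpr\'etation de certaines
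solutions de l'\'equation fonctionnelle $F(x+y)=F(x)F(y)$,
C.~R.~Acad.\ Sci.\ Paris \textbf{236} (1953), 352--353.

\bibitem{FV} L.~D.~Faddeev and A.~Yu.~Volkov, Abelian current algebra and the
Virasoro algebra on the lattice, Phys.\ Lett.\ B \textbf{315} (1993),
311--318.

\bibitem{FK} L.~D.~Faddeev and R.~M.~Kashaev, Quantum dilogarithm,
Mod.\ Phys.\ Lett.\ A \textbf{9} (1994), 427--434.

\bibitem{V1} A.~Yu.~Volkov, Pentagon identity revisited I, arXiv:1104.2267.

\bibitem{F} L.~D.~Faddeev, Volkov's pentagon for the modular quantum
dilogarithm, Funct.\ Anal.\ Appl.\ \textbf{45} (2011), 291--296;
arXiv:1201.6464.

\bibitem{F95} L.~D.~Faddeev, Discrete Heisenberg--Weyl group and modular
group, Lett.\ Math.\ Phys.\ \textbf{34} (1995), 249--254.

\bibitem{FKV} L.~D.~Faddeev, R.~M.~Kashaev and A.~Yu.~Volkov, Strongly coupled
quantum discrete Liouville theory. I: Algebraic approach and duality,
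Commun.\ Math.\ Phys.\ \textbf{219} (2001), 199--219; arXiv:hep-th/0006156.

\bibitem{V2} A.~Yu.~Volkov, Noncommutative hypergeometry,
Commun.\ Math.\ Phys.\ \textbf{258} (2005), 257--273; arXiv:math/0312084.

\bibitem{CGS} \c{S}.~\c{C}etin, I.~Gahramanov and D.~Sa\u{g}lam, Pentagon
identities on the lens space $L(r,-1)$, arXiv:2612.05779.

\bibitem{W} S.~L.~Woronowicz, Quantum exponential function,
Rev.\ Math.\ Phys.\ \textbf{12} (2000), 873--920.

\bibitem{G} A.~B.~Goncharov, Pentagon relation for the quantum dilogarithm and
quantized $\mathcal{M}^{\mathrm{cyc}}_{0,5}$, arXiv:0706.4054.

\bibitem{CF} L.~O.~Chekhov and V.~V.~Fock, A quantum Teichm\"uller space,
Theor.\ Math.\ Phys.\ \textbf{120} (1999), 1245--1259.

\bibitem{DSSV} K.~De~Commer, G.~Schrader, A.~Shapiro and C.~Voigt, Quantum
$SL^{+}(N,\Rr)$ as a locally compact quantum group, arXiv:2512.21579.

\bibitem{KM} R.~Kashaev and M.~Mari\~no, Operators from mirror curves and the
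quantum dilogarithm, arXiv:1501.01014.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem{PW} R.~E.~A.~C.~Paley and N.~Wiener, \emph{Fourier Transforms in the
Complex Domain}, Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ \textbf{19}, 1934.

\end{thebibliography}

\end{document}
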